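# On the Achievable Rate and the Capacity of Stationary Rayleigh Flat-Fading Channels: Bounds with a Vanishing Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the noncoherent stationary Rayleigh flat-fading channel with normalized maximum Doppler frequency $f_d$. Its achievable rate with i.i.d. Gaussian inputs has been known to within $(1+2f_d)\gamma$ nats, where $\gamma$ is Euler's constant. We reduce this gap to $O(f_d\log(1/f_d))$ for every power spectral density (PSD). For the rectangular and the Jakes PSD we give a formula with error $O(f_d)$. Both results are uniform in the SNR. For every PSD and every SNR of at least 0 dB, we show that i.i.d. Gaussian inputs lose at most a constant times $\log\frac1{1-2f_d}$ against the capacity under an average power constraint. Finally, we determine that capacity to within 3.4 nats for every PSD, bandlimited or not, and every SNR. In particular, the pre-logs under average and peak power constraints are equal.

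## I. Introduction

We consider a stationary Rayleigh flat-fading channel whose law is known but whose realization is unknown at both ends. We are interested in the rate $R$ achieved by i.i.d. proper Gaussian inputs, and in the capacity $C$ under an average power constraint.

Deng and Haimovich [2] gave a lower bound $R_L$ on $R$. Dörpinghaus and Meyr [1] proved $R\le R_L+(1+2f_d)\gamma$ for a rectangular PSD. The log-det inequality of Dörpinghaus, Gaffke, Imhof, and Mathar [3] removes the restriction on the shape of the PSD. To our knowledge this is the smallest SNR-independent gap available. It exceeds 0.57 nats however slowly the channel varies.

The high SNR capacity was found for regular fading by Lapidoth and Moser [4]. For nonregular fading, Lapidoth [5] determined the pre-log under a *peak* power constraint, with bounds that differ by a $\log\log\mathrm{SNR}$ term in the bandlimited case. The pre-log under an average power constraint has been believed to be the same (see the conclusion of [5] and [6, Sec. III]), but we know of no proof. The low SNR bounds in [7] also rest on a peak constraint.

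### A. Contributions

Let $\mu=2f_d$, let $\rho$ be the SNR, and let $C_{\rm coh}$ be the coherent capacity.

In Section III, we show that $R-R_L=O(\mu\log(1+1/\mu))$ for every PSD and SNR. For the rectangular and the Jakes PSD we determine $R$ up to $O(\mu)$ at all SNRs. For $\rho\ge1$ the result reads
$$R=C_{\rm coh}(\rho)-\mu\log\rho+O(\mu).$$
Thus $R_L$ is loose by $\mu\log(1/\mu)+O(\mu)$. The missing term is the information that the output envelope carries about the fading.

In Section IV, we give a formula for $C$ that is accurate to an absolute constant for every PSD and SNR. It settles the pre-log question and removes the $\log\log$ term.

In Section V, we prove $C-R=O(\log\frac1{1-\mu})$ for every PSD and $\rho\ge1$. Hence, for $f_d$ bounded away from $1/2$, the displayed formula also holds for the capacity.

Section II introduces the model and Section VI concludes. The longer proofs are in the appendices.

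## II. System Model

The channel output is
$$y_k=h_kx_k+n_k. \tag{1}$$
The noise is i.i.d. $\mathcal{CN}(0,1)$. The fading is stationary, zero-mean, and proper Gaussian, with a PSD $S$ on $[-\frac12,\frac12]$ of integral one. Input, fading, and noise are independent. We write $g_k=|h_k|^2$.

Except in Section IV, we assume that $S$ vanishes outside $[-f_d,f_d]$, where $0<\mu=2f_d<1$.

Logarithms are natural, $\mathsf h$ is differential entropy, and $Z$ is a unit-mean exponential variable, so that $\mathrm E\log Z=-\gamma$. The letter $K$ and the symbol $O(\mu)$ involve absolute constants only. We put
$$C_{\rm coh}(\rho)=\mathrm E\log(1+\rho Z),\qquad \tau=\Big(\frac{\rho}{1+\rho}\Big)^2 .$$
Convexity of $s\mapsto\log(1+\rho e^s)$ gives $C_{\rm coh}(\rho)\ge\log(1+\rho)-\gamma$.

### A. Matrix-Vector Notation

Bold vectors collect the times $1,\dots,N$. Let $\boldsymbol\Sigma=\mathrm E[\mathbf h\mathbf h^H]$ and $\mathbf D=\mathrm{diag}(|x_k|^2)$. Then
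$$\mathsf h(\mathbf y|\mathbf x)=N\log\pi e+\mathrm E\log\det(\mathbf I+\mathbf D\boldsymbol\Sigma). \tag{2}$$
We define $R=\lim\frac1NI(\mathbf x;\mathbf y)$ for i.i.d. $\mathcal{CN}(0,\rho)$ inputs, and $C=\limsup\frac1N\sup I(\mathbf x;\mathbf y)$ subject to $\mathrm E\|\mathbf x\|^2\le N\rho$. The capacity subject to $|x_k|^2\le\rho$ is $C_{\rm peak}$.

### B. The Spectral Function

Define
$$\Phi(p)=\int_{-1/2}^{1/2}\log(1+pS(f))\,df .$$
This function is increasing, concave, subadditive, and at most $\log(1+p)$. Moreover, $\Phi(e^s)$ is convex in $s$. By Szegő's theorem, $\frac1N\log\det(\mathbf I+p\boldsymbol\Sigma)\to\Phi(p)$. By Wiener's formula, $\Phi'(p)$ is the minimum mean squared error (MMSE) of $h_0$ given $\sqrt p\,h_k+n_k$, $k\in\mathbb Z$. For bandlimited $S$,
$$\Phi(p)\le\mu\log\Big(1+\frac p\mu\Big),\qquad \Phi'(p)\le\frac\mu p,\qquad \Phi(cp)\ge\Phi(p)-\mu\log\frac1c\quad(0<c\le1). \tag{3}$$

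## III. Bounds on the Achievable Rate

### A. The Mutual Information Rate

For Gaussian inputs, the $y_k$ are independent $\mathcal{CN}(0,1+\rho g_k)$ given the fading. Hence
$$R=C_{\rm coh}(\rho)-L+J,\qquad L=\lim\tfrac1NI(\mathbf h;\mathbf y|\mathbf x),\quad J=\lim\tfrac1NI(\mathbf h;\mathbf y). \tag{4}$$
The limits exist by subadditivity, and $\frac1N\mathsf h(\mathbf y)\to\log\pi e+C_{\rm coh}+J$. The Gaussian bound on $\mathsf h(\mathbf y)$ gives
$$0\le J\le\log(1+\rho)-C_{\rm coh}\le\gamma . \tag{5}$$
The lower bound of [2] is $R_L=C_{\rm coh}(\rho)-\Phi(\rho)$. The term $\gamma$ in the gap of [1], [3] comes from (5), so our main task is to determine $J$.

### B. The Conditional Entropy Rate

The next lemma is a deterministic counterpart of the inequality in [3]. Its proof uses the information–MMSE relation of [8].

**Lemma 1.** *For every PSD and every $\mathbf D=\mathrm{diag}(d_k)\succeq0$,*
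$$\log\det(\mathbf I+\mathbf D\boldsymbol\Sigma)\ge\sum_k\Phi(d_k).$$

*Proof.* The derivative of the left side in $d_k$ is $[\boldsymbol\Sigma(\mathbf I+\mathbf D\boldsymbol\Sigma)^{-1}]_{kk}$. This is the MMSE of $h_k$ given $\sqrt{d_l}h_l+n_l$, $1\le l\le N$, and it is at least $\Phi'(s)$ when all $d_l\le s$. Integrating along the path $s\mapsto\mathrm{diag}(\min\{d_k,s\})$ gives the lower bound $\sum_k\int_0^{d_k}\Phi'(s)\,ds$. ∎

Therefore $L\ge\mathrm E\,\Phi(\rho Z)\ge\Phi(\rho e^{-\gamma})$. Concavity of $\log\det$ gives $L\le\Phi(\rho)$. With (3), we recover the known bounds
$$\Phi(\rho)-\gamma\mu\le L\le\Phi(\rho). \tag{6}$$

### C. The Received Signal Entropy Rate

Let $W$ be generated from the fading process $h$ and from randomness independent of input and noise. For every input distribution, the data processing inequality gives
$$\mathsf h(\mathbf y)\le I(h;W)+\sum_k\mathsf h(y_k|W). \tag{7}$$

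#### 1) An explicit upper bound

Let $W$ consist of $\sqrt5\,h_k+n_k'$, $1\le k\le N$, with independent unit noise $n_k'$. Its information rate is $\Phi(5)$. Away from the ends of the block, the MMSE of $h_k$ tends to $\epsilon=\Phi'(5)\le\mu/5$. Bounding $\mathsf h(y_k|W)$ by the Gaussian entropy yields
$$J\le\Phi(5)+\mathrm E\log\frac{1+\rho\epsilon+\rho(1-\epsilon)Z}{1+\rho Z}\le\Phi(5)+\mathrm E\log\Big(1+\frac\epsilon Z\Big).$$
The standard exponential-integral bound $\mathrm E\frac1{Z+s}\le\log(1+\frac1s)$, integrated over $0<s<\epsilon$, bounds the last term by $\epsilon\log(1+1/\epsilon)+\epsilon$. Thus
$$J\le1.2\,\mu\log(1+5/\mu)+0.2\,\mu . \tag{8}$$

#### 2) An upper bound with error $O(\mu)$

The preceding argument loses accuracy in deep fades. We now describe the fades separately, at a cost of $O(1)$ nats per coherence time. In this part, assume $\mu\le1/16$ and put
$$T=\Big\lfloor\frac1{2\pi\mu}\Big\rfloor,\qquad\eta=\sqrt{\mu/\tau}.$$

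An *observation* is a sequence $u_k$ obtained from $h_k$ through a fixed memoryless channel with its own independent randomness. Let $I_u=\lim\frac1NI(h;u_1^N)$. We call $u$ *admissible* if there is a real shift-invariant estimate $\hat g_k$, computed from $u$, whose error $w_k=g_k-\hat g_k$ has spectrum in $[-\mu,\mu]$ and satisfies $\mathrm Ew_k^2\le4\eta^2$.

The process $g$ has spectrum in $[-\mu,\mu]$, and the following observations are admissible.

* **(i)** The output of (1) for an independent i.i.d. $\mathcal{CN}(0,\rho)$ input, with $I_u=J$. Here $(|u_k|^2-1)/\rho$ equals $g_k$ plus uncorrelated white noise of variance $\mathrm E(1+\rho Z)^2/\rho^2\le2/\tau$. An ideal low-pass filter on $[-\mu,\mu]$ gives $\mathrm Ew_k^2\le4\mu/\tau$.
* **(ii)** $u_k=\sqrt\tau h_k+n_k'$, with $I_u=\Phi(\tau)$. The Wiener estimate $\hat h$ has spectrum in $[-f_d,f_d]$, and $\hat g=|\hat h|^2$ gives $\mathrm Ew_k^2=2\Phi'(\tau)\le2\eta^2$.

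**Lemma 2.** *Let $u$ be admissible. For each $N$ there are side information $W$ as in (7) and functions $\tilde g_1,\dots,\tilde g_N\ge0$ of $W$ such that*
$$|\tilde g_k-g_k|\le\eta\min\{1,g_k\},\qquad\limsup\tfrac1NI(h;W)\le I_u+O(\mu).$$
*The law of $(g_k,\tilde g_k)$ depends on neither $k$ nor $N$.*

The proof is in Appendix A. With $(g,\tilde g)$ distributed as in the lemma, define
$$F(p,r)=\mathrm E\Big[\log(1+r\tilde g)+\frac{1+pg}{1+r\tilde g}-1\Big]. \tag{9}$$
This function is affine and increasing in $p$. Bounding the entropy by the cross entropy with $\mathcal{CN}(0,1+r\tilde g_k)$ gives
$$\mathsf h(y_k|W)\le\log\pi e+F(\mathrm E|x_k|^2,r).$$

Since $\rho\eta=\sqrt\mu(1+\rho)$ and $(1+\rho)\min\{1,g\}\le1+\rho g$, the ratio $v=(1+\rho\tilde g)/(1+\rho g)$ satisfies $|v-1|\le\sqrt\mu$. Hence $\log v+1/v-1\le(v-1)^2/v\le2\mu$, and
$$F(\rho,\rho)\le C_{\rm coh}(\rho)+2\mu . \tag{10}$$
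Inserting this in (7) for Gaussian inputs gives
$$J\le I_u+O(\mu)\quad\text{for every admissible }u. \tag{11}$$
In particular, $J\le\Phi(\tau)+O(\mu)$. By (5), this last bound also holds for $\mu>1/16$.

#### 3) Lower bound

The envelope contains almost as much information as the complex fading, because a polynomial of degree $m$ is determined by its modulus on the unit circle up to a phase and $m$ binary choices. Mecozzi and Shtaif [9] used this count for optical direct detection. Here we also have to control the Jacobian of the modulus map, which is done in Appendix B.

**Lemma 3.** *If $S\ge\kappa/\mu$ on $[-f_d,f_d]$ for some $\kappa>0$, then*
$$J\ge\mu\log\frac{\kappa^2\tau}{39\mu}.$$

### D. The Achievable Rate

**Theorem 1.** *Let $\rho>0$.*

*(a) For every PSD supported in $[-f_d,f_d]$,*
$$0\le R-R_L\le\Phi(\tau)+O(\mu),\qquad R-R_L\le1.2\,\mu\log(1+5/\mu)+0.8\,\mu .$$

*(b) If also $S\ge\kappa/\mu$ on $[-f_d,f_d]$, then*
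$$R=C_{\rm coh}(\rho)-\mu\log\frac{\mu+\rho}{\mu+\tau}+O\Big(\mu\log\frac e\kappa\Big).$$

*Proof.* Part (a) follows from (4), (6), (8), and (11).

For (b), we have $\kappa\le1$ and
$$\mu\log(1+p/\mu)-\mu\log(1/\kappa)\le\Phi(p)\le\mu\log(1+p/\mu).$$
Lemma 3 and $J\ge0$ give $J\ge\mu\log(1+\tau/\mu)-\mu\log(78/\kappa^2)$. The matching upper bound is (11). Now use (4) and (6). ∎

Part (b) covers the rectangular PSD ($\kappa=1$) and the Jakes PSD ($\kappa=2/\pi$). For $\rho\ge1$, the ratio in (b) lies in $[\rho/2,8\rho]$, which gives the formula in Section I-A.

#### Tightness of the bounds

The explicit gap in (a) is below 0.15 nats for $f_d=0.01$ and below 0.021 nats for $f_d=0.001$. The corresponding values of $(1+2f_d)\gamma$ are 0.589 and 0.578.

By (b), the term $\Phi(\tau)$ in (a) cannot be reduced in general. However, it is not attained by every PSD. Let $\rho=1$, and let $S$ be the sum of two centered rectangles, one of width $\mu^2$ and power $1-\sqrt\mu$, the other of width $\mu$ and power $\sqrt\mu$. Then $\Phi(\tau)\ge\frac12\mu\log\frac1\mu-O(\mu)$. The PSD of $g-1$ is the autocorrelation of $S$, so it satisfies
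$$S_g\le\mu^{-2}1_{|f|\le\mu^2}+2\mu^{-1/2}1_{|f|\le(\mu+\mu^2)/2}+1_{|f|\le\mu}.$$
Observing $g$ in real white Gaussian noise of variance $1/\tau$ is admissible. Thus (11) gives
$$J\le\tfrac12\int\log(1+\tau S_g)\,df+O(\mu)\le\tfrac14\mu\log\tfrac1\mu+O(\mu).$$

## IV. Bounds on the Capacity for an Arbitrary PSD

In this section $S$ need not be bandlimited. Define
$$A(\rho)=\int_0^\rho e^{-\Phi(p)}dp,\qquad\Psi(\rho)=\log(1+A(\rho)).$$

### A. Upper Bound

We use the duality method of [4], with an output density chosen to cancel the bound of Lemma 1:
$$q(y)=\frac1{\pi B}\exp\Big(-\Phi(|y|^2)-\frac{|y|^2}{1+\rho}\Big),\qquad B=\int_0^\infty e^{-\Phi(p)-p/(1+\rho)}dp .$$
Concavity and subadditivity give
$$\mathrm E[\Phi(|y_k|^2)\,|\,\mathbf x]\le\Phi(1+|x_k|^2)\le\Phi(|x_k|^2)+\log2 .$$
Since $\mathrm E\|\mathbf y\|^2\le N(1+\rho)$, we obtain
$$\mathsf h(\mathbf y)\le-\sum_k\mathrm E\log q(y_k)\le N\log(2\pi eB)+\sum_k\mathrm E\,\Phi(|x_k|^2).$$
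By (2) and Lemma 1, $C\le\log2B$.

The functions $e^{-p/(1+\rho)}$ and $1_{p\le1+\rho}$ have equal integrals, and $e^{-\Phi}$ decreases. Hence $B\le A(1+\rho)\le1+A(\rho)$, and
$$C\le\log\big(2A(1+\rho)\big)\le\Psi(\rho)+\log2 . \tag{12}$$

### B. Lower Bound

Following the approach of [5], we use inputs that are bounded away from zero. Fix $s>0$ and put $a=\rho e^{-s}$. Let the $x_k$ be i.i.d. and circularly symmetric, with $\log|x_k|^2$ uniform on $[\log a,\log\rho]$. Then $\mathsf h(x_k)=\log(\pi s)+\mathrm E\log|x_k|^2$.

Let $\mathcal P_k$ denote the inputs and outputs before time $k$. Conditioning further on $h_k$ and $n_k$ shows that
$$\mathsf h(y_k|\mathcal P_k)\ge\mathsf h(x_k)-\gamma .$$
Let $\epsilon_k$ be the MMSE of $h_k$ given $\sqrt a\,h_l+n_l$, $1\le l<k$. All input powers are at least $a$, so
$$\mathsf h(y_k|x_k,\mathcal P_k)\le\mathrm E\log\pi e(1+\epsilon_k|x_k|^2)\le\log\pi e+\mathrm E\log\frac{|x_k|^2}a+\log(1+a\epsilon_k).$$
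We have $I(\mathbf x;\mathbf y)\ge\sum_kI(x_k;y_k|\mathcal P_k)$ and $\sum_k\log(1+a\epsilon_k)=\log\det(\mathbf I+a\boldsymbol\Sigma)$. Therefore
$$C_{\rm peak}\ge\log(s\phi(s))-1-\gamma,\qquad\phi(s)=\rho e^{-s}\exp(-\Phi(\rho e^{-s})).$$

The function $\phi$ is log-concave, and $\int_0^\infty\phi=A(\rho)$. At a maximizer $s_0$ of $s\phi(s)$, we have $(\log\phi)'(s_0)=-1/s_0$. Thus $\phi(s)\le\phi(s_0)e^{1-s/s_0}$, and $A(\rho)\le es_0\phi(s_0)$. It follows that
$$C_{\rm peak}\ge\max\{0,\log A(\rho)-2-\gamma\}\ge\Psi(\rho)-\log(1+e^{2+\gamma}).$$
Together with (12), this proves the following.

**Theorem 2.** *For every PSD and every $\rho>0$,*
$$\Psi(\rho)-2.7\le C_{\rm peak}\le C\le\Psi(\rho)+0.7 .$$

### C. The Asymptotic High SNR Behavior

By dominated convergence, $\Phi(p)/\log p$ tends to the Lebesgue measure $|\{S>0\}|$. Theorem 2 therefore gives, under the average power constraint alone,
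$$\lim_{\rho\to\infty}\frac{C}{\log\rho}=|\{f:S(f)=0\}| .$$
This is the peak-constrained pre-log of [5]. In fact, the two capacities never differ by more than 3.4 nats.

For the rectangular PSD, as $\rho\to\infty$,
$$\Psi(\rho)=(1-\mu)\log\rho+\mu\log\mu+\log\frac1{1-\mu}+o(1). \tag{13}$$
Hence the capacity has no $\log\log\rho$ term.

## V. Comparison of the Achievable Rate to the Capacity

We return to PSDs supported in $[-f_d,f_d]$. By (3), $A(1+\rho)\le(1+\rho)e^{-\Phi(\rho)}/(1-\mu)$. With (12) and $R\ge R_L$, this gives
$$C-R\le\gamma+\log\frac2{1-\mu}\qquad\text{for all }\rho>0 . \tag{14}$$
We now improve this for small $\mu$. Assume $\rho\ge1$ and $\mu\le1/16$. By appending zero inputs, we may take $N$ to be a multiple of $T$. Divide time into blocks of length $T$, and let $p_b$ be the average of $|x_k|^2$ over block $b$.

### A. The Conditional Entropy Rate

The next lemma, proved in Appendix C, shows that only blocks of low power can reduce $\mathsf h(\mathbf y|\mathbf x)$ appreciably.

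**Lemma 4.** *For every input vector,*
$$\log\det(\mathbf I+\mathbf D\boldsymbol\Sigma)\ge N\Phi(\rho/64)-N\mu-4\mu T\sum_b\log^+\frac{\rho}{8(p_b+\mu)} .$$

Let $\ell_b$ be the largest integer $\ell\ge0$ with $2^{-\ell}\rho\ge\max\{4p_b,\frac12\}$, and let $\ell_b=0$ if there is none. In both cases $\rho<2^{\ell_b}\max\{8p_b,1\}$. If $\ell_b=0$, this forces $\rho<8p_b$, because $\rho\ge1$. Consequently,
$$\log^+\frac\rho{8(p_b+\mu)}\le\ell_b\log\frac2\mu . \tag{15}$$

### B. The Received Signal Entropy Rate

Apply Lemma 2 to observation (i). Since $\eta\le2\sqrt\mu\le\frac12$, we have $\tilde g\ge g/2$. For $r\ge\max\{4p,\frac12\}$, differentiation of (9) gives
$$r\frac{\partial F}{\partial r}=\mathrm E\frac{r\tilde g(r\tilde g-pg)}{(1+r\tilde g)^2}\ge\frac12\mathrm E\Big(\frac{r\tilde g}{1+r\tilde g}\Big)^2\ge\frac12\mathrm E\Big(\frac Z{4+Z}\Big)^2 .$$
Hence there is an absolute constant $c>0$ with
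$$F(p_b,2^{-\ell_b}\rho)\le F(p_b,\rho)-c\,\ell_b . \tag{16}$$

The label vector $\boldsymbol\ell$ is a function of $\mathbf x$, and so is independent of $(h,W)$. Applying (7) conditionally on it,
$$\mathsf h(\mathbf y)\le H(\boldsymbol\ell)+I(h;W)+\sum_k\mathsf h(y_k|W,\boldsymbol\ell).$$
Comparison with the distribution $2^{-\ell-1}$ gives $H(\ell_b)\le(1+\mathrm E\ell_b)\log2$. In block $b$, use the cross entropy with $\mathcal{CN}(0,1+2^{-\ell_b}\rho\tilde g_k)$. As $F$ is affine in $p$, the last sum is at most
$$N\log\pi e+T\sum_b\mathrm EF(p_b,2^{-\ell_b}\rho).$$

### C. The Gap to Capacity

Put $\bar\ell=\frac TN\sum_b\mathrm E\ell_b$. Combining the last bounds with (2), Lemma 4, (15), (16), and the power constraint gives
$$\frac{I(\mathbf x;\mathbf y)}N\le F(\rho,\rho)+\frac{I(h;W)}N-\Phi\Big(\frac\rho{64}\Big)+\mu+\frac{\log2}T+\bar\ell\Big[\frac{\log2}T+4\mu\log\frac2\mu-c\Big].$$
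Since $1/T\le4\pi\mu$, the bracket is negative for all $\mu$ below an absolute constant $\mu_0$. For such $\mu$, Lemma 2, (10), and (3) yield
$$C\le C_{\rm coh}(\rho)+J-\Phi(\rho)+O(\mu)\le R+O(\mu),$$
where the last step uses (4) and (6). For $\mu\ge\mu_0$ we use (14). This proves the following.

**Theorem 3.** *There is an absolute constant $K$ such that, for every $f_d<1/2$, every PSD supported in $[-f_d,f_d]$, and every $\rho\ge1$,*
$$0\le C-R\le K\log\frac1{1-2f_d}.$$

#### Tightness of the bound

The growth as $f_d\to1/2$ is necessary. By (4)–(6), $R\le\log(1+\rho)-\Phi(\rho)+\gamma\mu$. For the rectangular PSD, Theorem 2 and (13) then give
$$\liminf_{\rho\to\infty}(C-R)\ge\log\frac1{1-\mu}-3.3 .$$

The theorem does not extend to all SNRs. Take the rectangular PSD and $\rho=\mu^{3/4}$, and let $\mu\to0$. Theorem 1(b) gives $R\le\rho-\frac14\mu\log\frac1\mu+O(\mu)$. Gaussian signaling with power $\sqrt\mu$ during a fraction $\mu^{1/4}$ of the time achieves at least
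$$\mu^{1/4}\big(\sqrt\mu-\mu-\mu\log(1+\mu^{-1/2})\big)=\rho-o(\mu).$$
Thus $(C-R)/\mu$ is unbounded.

## VI. Conclusion

For the rectangular and the Jakes PSD, the achievable rate with Gaussian inputs is now known to within $O(f_d)$ at every SNR. Under slow fading and from 0 dB upward, the same formula gives the capacity, and Gaussian inputs are within $O(f_d)$ of capacity for every PSD. For an arbitrary PSD, a single integral gives the capacity to within an absolute constant.

We have not optimized the constants in the $O(f_d)$ terms. We have also not shown that $C-R$ actually reaches order $f_d$ for $\rho\ge1$ as $f_d\to0$. Below 0 dB, we locate the capacity only to within $\Phi(\rho)=O(f_d\log(1/f_d))$.

## Appendix A: Proof of Lemma 2

We quantize expansion coefficients, as in the classical entropy estimates for analytic functions [10], with a step size adapted to the deepest fade of each block.

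Let $\Delta$ be the forward difference. The spectral assumption gives
$$\|\Delta^jw_k\|_2\le2\eta(2\pi\mu)^j\le2\eta T^{-j}.$$
Replace $\hat g_k$ by its conditional expectation given $u_{k-M}^{k+M}$. By martingale convergence, we can fix $M$ so that the new error satisfies $\|\Delta^jw_k\|_2\le3\eta T^{-j}$ for $0\le j<T$.

*Quantization.* Consider a block $\{s,\dots,s+T-1\}$. Put $\beta_j=T^j\Delta^jw_s/\eta$, so that $\mathrm E|\beta_j|\le3$. Newton's formula gives, for $0\le l<T$,
$$w_{s+l}=\eta\sum_{j<T}\binom ljT^{-j}\beta_j,\qquad\binom ljT^{-j}\le\frac1{j!}.$$
Let $\nu$ be the least nonnegative integer such that $2^{-\nu}\le g_k$ throughout the block. Let $q_j$ be $2^{\nu+3-j}\beta_j$ rounded toward zero.

From $\nu$ and the $q_j$ we reconstruct $w_k$ with error at most
$$\eta\sum_j\frac{2^{j-\nu-3}}{j!}\le\eta2^{-\nu}\le\eta\min\{1,g_k\}.$$
Add the reconstruction to $\hat g_k$ and take the positive part. This defines $\tilde g_k$.

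*Entropy per block.* By the mean value theorem,
$$\max_k|h_k|^{-1/3}\le|h_s|^{-1/3}+\frac13\sum_k|\Delta h_k|\big(|h_k|^{-4/3}+|h_{k+1}|^{-4/3}\big),$$
with $k$ ranging over the block. We have $\|\Delta h_k\|_4\le K\mu$, $\mathrm EZ^{-8/9}<\infty$, and $T\mu\le1$. Hölder's inequality therefore bounds the expectation by an absolute constant. Thus $\mathrm E2^{\nu/6}\le K$, and in particular $H(\nu)\le K$.

An integer random variable $q$ with $\mathrm E|q|=\lambda$ satisfies
$$H(q)\le\log(1+\lambda)+\lambda\log(1+1/\lambda)+\min\{1,\lambda\}\log2\le K\lambda^{1/7}.$$
Applying this conditionally on $\nu$, and then Hölder's inequality, gives
$$H(q_j|\nu)\le K2^{-j/7}(\mathrm E2^{\nu/6})^{6/7}(\mathrm E|\beta_j|)^{1/7}.$$
Summing over $j$ shows that $(\nu,q_0,\dots,q_{T-1})$ has entropy at most an absolute constant.

*The side information.* Partition $\mathbb Z$ into blocks with an independent uniform offset. This makes the law of $(g_k,\tilde g_k)$ independent of $k$. Let $W$ consist of the offset, of $u_{1-T-M}^{N+T+M}$, and of the integers of all blocks that meet $\{1,\dots,N\}$. Then
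$$I(h;W)\le I(h;u_{1-T-M}^{N+T+M})+K(N/T+2),$$
and $1/T\le4\pi\mu$. ∎

## Appendix B: Proof of Lemma 3

We may assume $\mu<1/39$, since otherwise the bound is negative.

### 1) The resultant of two independent polynomials

Let $b,b'$ be independent polynomials of degree $m$ with i.i.d. $\mathcal{CN}(0,1)$ coefficients. We claim that
$$\mathrm E\log|\mathrm{Res}(b,b')|\ge m\big(\log(m+1)-1-\gamma\big). \tag{17}$$

Put $\psi(t)=\log\sum_{j=0}^me^{jt}=mt^++\psi(-|t|)$. Then $\mathrm E\log|b(z)|^2=\psi(\log|z|^2)-\gamma$. Let $z_i$ be the zeros of $b$ and put $t_i=\log|z_i|^2$. Jensen's formula gives
$$\mathrm E\Big[\log|b_m|^2+\sum_i\max\{t_i,t\}\Big]=\psi(t)-\gamma .$$
So the $t_i$ have intensity $\psi''$, an even function, as is well known [11].

From $\mathrm{Res}(b,b')=b_m^m\prod_ib'(z_i)$ we obtain
$$\mathrm E\log|\mathrm{Res}(b,b')|^2=m(\psi(0)-\gamma)-m\gamma+2\int_{-\infty}^0\psi\psi''dt .$$
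Integrating by parts, the last term equals $m\log(m+1)-2\int_{-\infty}^0(\psi')^2dt$. For $t<0$ we have $0\le\psi'(t)\le\min\{m/2,1/|t|\}$, so this integral is at most $m$. This proves (17).

### 2) The entropy of a squared modulus

Let $a(z)=\sum_{j=0}^ma_jz^j$ with $a_j=\alpha_j+\sigma\zeta_j$. Here the $\alpha_j$ are fixed and the $\zeta_j$ are i.i.d. $\mathcal{CN}(0,1)$. Put $a^*(z)=\sum_j\bar a_jz^{m-j}$, and write $aa^*=\sum_{|d|\le m}c_dz^{m+d}$. Then $c_{-d}=\bar c_d$. We claim that
$$\mathsf h(c_0,\dots,c_m)\ge m\log\frac{\pi\sigma^4(m+1)}{4e^\gamma}+\log\sigma^2-K . \tag{18}$$

Consider the map $\Gamma(a)=(\mathrm{Im}\,a_0,c_0,\dots,c_m)$ between spaces of real dimension $2m+2$. Almost surely it is at most $2^{m+1}$-to-one. Indeed, one chooses a zero from each of the $m$ pairs $\{z_i,1/\bar z_i\}$, after which $c_0$ fixes the scale and $\mathrm{Im}\,a_0$ leaves at most two phases.

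*The Jacobian.* The complexified differential of $\Gamma$ is
$$(p,q)\mapsto(\Lambda(p,q),\,a^*p+aq),\qquad\Lambda(p,q)=\frac{p_0-q_m}{2\mathrm i},$$
on pairs of polynomials of degree at most $m$. Its determinant is linear in the functional $\Lambda$ and vanishes when $\Lambda(a,-a^*)=0$. For the functional $p_m$ it equals $\pm a_m\mathrm{Res}(a,a^*)$, by Sylvester's formula. In general it therefore equals $\pm\Lambda(a,-a^*)\mathrm{Res}(a,a^*)$. Converting to real coordinates, the Jacobian of $\Gamma$ has modulus
$$2\,|\mathrm{Re}\,a_0|\,|\mathrm{Res}(a,a^*)| .$$

*Its expected logarithm.* For every $\theta$, we may realize $\zeta_j$ as $(e^{\mathrm i\theta}b_j+e^{-\mathrm i\theta}\bar b'_{m-j})/\sqrt2$. Then $\mathrm{Res}(a,a^*)$ is a trigonometric polynomial in $\theta$ of degree at most $2m$. Its coefficient of $e^{2m\mathrm i\theta}$ is $(\sigma^2/2)^m\mathrm{Res}(b,b')$. By Jensen's formula, the mean over $\theta$ of its log-modulus is at least the log-modulus of this coefficient. Hence (17) gives
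$$\mathrm E\log|\mathrm{Res}(a,a^*)|\ge m\log\frac{\sigma^2(m+1)}{2e^{1+\gamma}} .$$
Also $\mathrm E\log|\mathrm{Re}\,a_0|\ge\log\sigma-K$, because $\mathrm{Re}\,a_0/\sigma$ has a bounded density.

The change of variables formula now yields
$$\mathsf h(\Gamma(a))\ge(m+1)\log\frac{\pi e\sigma^2}2+m\log\frac{\sigma^2(m+1)}{2e^{1+\gamma}}+\log\sigma-K .$$
Subtracting $\mathsf h(\mathrm{Im}\,a_0)=\frac12\log(\pi e\sigma^2)$ proves (18).

### 3) Approximation of the fading by a polynomial

Let $\mathbf v_f=(e^{2\pi\mathrm ifk})_{k=1}^N$ and $m=2\lfloor Nf_d\rfloor$. Let $\mathbf P$ project onto the span of the $\mathbf v_{j/N}$ with $|j|\le m/2$. For $|f|<f_d$,
$$\|(\mathbf I-\mathbf P)\mathbf v_f\|^2\le\frac1{\sin^2\pi(f_d-|f|)},$$
and this norm is always at most $N$. By dominated convergence, the covariance matrix $\boldsymbol\Sigma'$ of any PSD supported in the band satisfies
$$\mathrm{tr}\,\boldsymbol\Sigma'(\mathbf I-\mathbf P)=o(N). \tag{19}$$

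Fix $S_0>\kappa/\mu$. Write $h=h^{(1)}+h^{(2)}+h^{(3)}$ with independent terms whose PSDs on the band are $\kappa/\mu$, $\min\{S,S_0\}-\kappa/\mu$, and $(S-S_0)^+$.

Let $\mathbf Q$ be the Toeplitz matrix of the indicator of the band, so that $0\prec\mathbf Q\preceq\mathbf I$. Then $\mathbf h^{(1)}=\sqrt{\kappa/\mu}\,\mathbf Q^{1/2}\boldsymbol\xi$ with $\boldsymbol\xi\sim\mathcal{CN}(0,\mathbf I)$. Since $\mathbf Q^{1/2}\succeq\mathbf Q$, (19) gives
$$\|\mathbf Q^{1/2}-\mathbf P\|_F^2\le\mathrm{tr}\,\mathbf P-\mathrm{tr}\,\mathbf Q+2\,\mathrm{tr}\,\mathbf Q(\mathbf I-\mathbf P)=o(N).$$
Thus
$$\mathbf h^\circ=\sqrt{\kappa/\mu}\,\mathbf P\boldsymbol\xi+\mathbf P\mathbf h^{(2)}$$
differs from $\mathbf h^{(1)}+\mathbf h^{(2)}$ by $o(N)$ in expected squared norm. Its entries have variance at most $S_0$.

Jointly proper Gaussian scalars $U,V$ satisfy
$$\mathrm E(|U|^2-|V|^2)^2\le2\,\mathrm E|U-V|^2\,\mathrm E|U+V|^2 .$$
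Also, the variance of $h^{(3)}$ tends to zero as $S_0\to\infty$. Hence $\frac1N\sum_k\mathrm E(g_k-|h^\circ_k|^2)^2\to0$ when first $N\to\infty$ and then $S_0\to\infty$.

### 4) The information bound

Given $h^{(2)}$, we have $|h_k^\circ|^2=\sum_{|d|\le m}c_de^{2\pi\mathrm idk/N}$, with $c_d$ as in part 2 and $\sigma^2=\kappa/(\mu N)$.

Fix $\delta>4\mu/\tau$. Take the estimate of observation (i), applied to the actual output $y$ and restricted to a window $k\pm M$ as in Appendix A. For large $M$, $S_0$, and $N$, it estimates $|h_k^\circ|^2$ with average squared error at most $\delta$.

Let $\hat c_d$ be the discrete Fourier coefficients of this estimate. As $2m<N$, Parseval's identity gives
$$\mathrm E|c_0-\hat c_0|^2+2\sum_{d=1}^m\mathrm E|c_d-\hat c_d|^2\le\delta .$$
With $\mathbf c=(c_0,\dots,c_m)$, inequality (18) and the Gaussian entropy bound yield
$$I(h;y_{1-M}^{N+M})\ge\mathsf h(\mathbf c|h^{(2)})-\mathsf h(\mathbf c-\hat{\mathbf c})\ge m\log\frac{\sigma^4m(m+1)}{2e^{1+\gamma}\delta}-o(N).$$
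Now $m/N\to\mu$ and $m\sigma^2\to\kappa$. Letting $\delta\downarrow4\mu/\tau$ and using $8e^{1+\gamma}<39$ completes the proof. ∎

## Appendix C: Proof of Lemma 4

We first assume that all $d_k=|x_k|^2$ are positive, and prove
$$\log\det(\mathbf I+\mathbf D\boldsymbol\Sigma)\ge N\Phi(\rho/64)-4\mu T\sum_b\log^+\frac\rho{8p_b}. \tag{20}$$

For $\theta\in[0,1)$, put $f_j=-\frac12+\frac{j+\theta}N$, $0\le j<N$. With $\mathbf v_f$ as in Appendix B,
$$\boldsymbol\Sigma=\int_0^1\boldsymbol\Sigma_\theta\,d\theta,\qquad\boldsymbol\Sigma_\theta=\frac1N\sum_jS(f_j)\mathbf v_{f_j}\mathbf v_{f_j}^H .$$
By concavity of $\log\det$, it suffices to bound the average over $\theta$ of $\log\det(\mathbf I+\mathbf D\boldsymbol\Sigma_\theta)$.

Let $\mathcal V$ be the span of the orthogonal vectors $\mathbf v_{f_j}$ with $|f_j|\le f_d$, and let $m_\theta$ be its dimension. The projection onto $\mathcal V$ has constant diagonal $m_\theta/N$. Every $\mathbf z\in\mathcal V$ satisfies $\|\Delta\mathbf z\|\le\pi\mu\|\mathbf z\|$. Let $\mathbf A$ and $\mathbf S$ be the compressions of $\mathbf D$ and $\boldsymbol\Sigma_\theta$ to $\mathcal V$.

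*Small eigenvalues of $\mathbf A$.* Write $\|\cdot\|_b$ for the norm on block $b$. For every $k$ in that block, the Cauchy–Schwarz inequality gives
$$\|\mathbf z\|_b^2\le2T|z_k|^2+2T^2\|\Delta\mathbf z\|_b^2 .$$
Average this with the weights $d_k/(Tp_b)$, and sum over the blocks with $p_b\ge r$. Since $2T^2\pi^2\mu^2\le\frac12$, every unit vector $\mathbf z\in\mathcal V$ satisfies
$$1-\sum_{b:\,p_b<r}\|\mathbf z\|_b^2\le\frac2r\mathbf z^H\mathbf D\mathbf z+\frac12 .$$
An eigenvector of $\mathbf A$ with eigenvalue at most $r/8$ therefore has at least a quarter of its energy in the blocks with $p_b<r$. Summing over an orthonormal set of such eigenvectors,
$$\#\{i:\lambda_i(\mathbf A)\le r/8\}\le\frac{4m_\theta T}N\,\#\{b:p_b<r\}.$$
Integrate against $dr/r$ over $(0,\rho/8)$. With $s=\rho/64$, this gives
$$\sum_i\log^+\frac s{\lambda_i(\mathbf A)}\le\frac{4m_\theta T}N\sum_b\log^+\frac\rho{8p_b}. \tag{21}$$

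*The determinant.* Let $\mathbf A'$ be $\mathbf A$ with its eigenvalues truncated at $s$. Then
$$\det(\mathbf I+\mathbf A\mathbf S)\ge\det\mathbf A'\,\det(\mathbf A'^{-1}+\mathbf S)\ge\det(\mathbf A'/s)\,\det(\mathbf I+s\mathbf S).$$
Take logarithms, insert (21), and integrate over $\theta$. Since $\int m_\theta\,d\theta=\mu N$ and $\int\log\det(\mathbf I+s\mathbf S)\,d\theta=N\Phi(s)$, we obtain (20).

For general $\mathbf D$, apply (20) to $\mathbf D+\mu\mathbf I$ and use
$$\log\det(\mathbf I+(\mathbf D+\mu\mathbf I)\boldsymbol\Sigma)\le\log\det(\mathbf I+\mathbf D\boldsymbol\Sigma)+\mu\,\mathrm{tr}\,\boldsymbol\Sigma,$$
where $\mathrm{tr}\,\boldsymbol\Sigma=N$. ∎
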